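\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{xcolor}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pth}[1]{\left(#1\right)}
\newcommand{\eqdef}{:=}
\newcommand{\defn}[1]{\emph{\color{violet}#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{A short proof of the asymptotic rigidity of chirotope extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goaoc and Padrol proved that, for $d\ge 2$, the chirotopes of the generic extensions of a full-dimensional point configuration in $\R^d$ determine it up to a direct affine transform, and that one generic extension by $O(\log\frac1\varepsilon)$ points determines it up to an error of~$\varepsilon$. We give a short, self-contained proof of both theorems. It repeats a single step, which adds one point chosen freely in an open set. This step is the same in every dimension and for every configuration, degenerate or not.
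\end{abstract}

\maketitle

\section{Introduction}

Let $P=\{p_\alpha\}_{\alpha\in X}\in(\R^d)^X$ be a \defn{point configuration}, that is, a family of points indexed by a finite set $X$ of labels. Its \defn{chirotope} is the function on $X^{d+1}$ given by
\[
\chi_P(\alpha_0,\dots,\alpha_d)\eqdef\operatorname{sign}\det\begin{pmatrix}p_{\alpha_0}&\cdots&p_{\alpha_d}\\1&\cdots&1\end{pmatrix}.
\]
The chirotope is invariant under \defn{direct} affine transforms, those of positive determinant. We call $P$ \defn{full-dimensional} if its affine hull is $\R^d$.

An \defn{extension} $\widehat P$ of $P$ is obtained by adding finitely many points with new labels. It is a \defn{generic extension} if each added point avoids all the hyperplanes spanned by the other points of $\widehat P$; the configuration $P$ itself may be degenerate. A chirotope is \defn{realizable on top of} a configuration $Q$ if it is the chirotope of some extension of $Q$. Goaoc and Padrol~\cite{GP} discovered that generic extensions capture all of the affine geometry of a configuration:

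\begin{theorem}[Goaoc and Padrol]\label{t:rigid}
Let $d\ge2$ and let $P,Q\in(\R^d)^X$ be full-dimensional. Some direct affine transform maps $Q$ to $P$ if and only if the chirotope of every generic extension of $P$ is realizable on top of~$Q$.
\end{theorem}

\noindent
The hypothesis $d\ge2$ is needed since, as they point out, extensions on a line only detect the order of the points. They also proved a quantitative version, in which one small extension works against all $Q$ at once:

\begin{theorem}[Goaoc and Padrol]\label{t:eps}
Let $d\ge2$ and let $P\in(\R^d)^X$ be full-dimensional. There are constants $C(P)$ and $\tau(P)>0$ such that, for each $0<\varepsilon\le\tau(P)$, some generic extension $\widehat P$ of $P$ by at most $C(P)\log_2\frac1\varepsilon$ points satisfies the following. Whenever $\chi_{\widehat P}$ is realizable on top of a configuration $Q\in(\R^d)^X$, there is a direct affine transform $\varphi$ with $\|p_\alpha-\varphi(q_\alpha)\|_2\le\varepsilon$ for all $\alpha\in X$.
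\end{theorem}

We give a new proof of these two theorems that relies on no earlier result beyond basic linear algebra and calculus. It also shows that one can take $C(P)=41\,d\,|X|$.

\subsection{Proof overview}

We fix an affine basis in $P$ and work with barycentric coordinates $x_0,\dots,x_d$. To locate a point $x$, it is enough to compare its ratios $x_i/x_j$ with suitable rational numbers. A chirotope does not compare a ratio with a nonzero number, but it does compare it with the same ratio for another point (Section~\ref{s:prelim}). So we add a point $w$ and use a third coordinate $k$, as in
\[
\frac{x_i}{x_j}>\frac{w_i}{w_j}>s\,\frac{w_k}{w_j}>st
\qquad\text{or}\qquad
\frac{x_i}{x_j}>\frac{w_i}{w_j}>-1-\frac{w_k}{w_j}>-1-t.
\]
The first chain reduces a comparison with $st$ to comparisons with $s$ and with $t$. The second reduces a comparison with $-1-t$ to one with $t$; its middle inequality comes from the fact that barycentric coordinates sum to~$1$. Exchanging $i$ and $j$ replaces $t$ by $1/t$. Starting from $0$, these three operations reach every quotient of $n$-bit integers in $O(n)$ steps (Section~\ref{s:cost}). This confines any one point to a small ball (Section~\ref{s:confine}), and the theorems follow (Section~\ref{s:proofs}). All the inequalities are strict, so each new point can be chosen generic when it is added.

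\subsection{Context and related work}

We refer to~\cite{BLSWZ} for background on chirotopes, and to~\cite{GP} for the motivation behind Theorems~\ref{t:rigid} and~\ref{t:eps}.

\subsubsection*{The original proof.}
The only earlier proof that we know of is the one in~\cite{GP}. It treats three aligned points in the plane with Von Staudt constructions, passes to ``very generic'' configurations of $d+2$ points by induction on the dimension, removes the incidences it has created with two scattering lemmas, and reaches the remaining configurations by a quantitative perturbation argument. None of these four stages is needed here. We do keep three ideas from~\cite{GP}: fixing a basis and confining the other points one by one, trapping a ratio between two rationals that can be computed in few operations, and obtaining affine rather than projective information from the position of points relative to infinity. The last one appears below as Lemma~\ref{l:free}(c).

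\subsubsection*{Von Staudt constructions and scattering.}
Doing arithmetic with point configurations is an idea of Von Staudt~\cite{Staudt}. It was applied to chirotopes by Mn\"ev~\cite{Mnev} and by Goodman, Pollack and Sturmfels~\cite{GPS}, among others. The usual method encodes equations by incidences, and restores general position afterwards by scattering~\cite{LV,JMSW}. Our Lemma~\ref{l:rules} is a variant of this arithmetic that uses strict inequalities from the start. Its product rule rests on the identity $\frac{w_i}{w_k}\cdot\frac{w_k}{w_j}=\frac{w_i}{w_j}$, which is Ceva's theorem in barycentric coordinates. A version of Ceva's theorem for open polyhedral cones was used, for a different purpose, by Wehrung~\cite[Section~3]{Wehrung}.

\subsubsection*{Other related results.}
Strict orientations are known to impose approximate rigidity on large planar grids, by work of Ne\v{s}et\v{r}il and Valtr~\cite{NV}, B\'ar\'any, P\'or and Valtr~\cite{BPV}, and B\'ar\'any and P\'or~\cite{BP}. The last of these papers obtains an error of $O(1/n)$, up to a projective transform, for an integer grid of side~$2n$.

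\section{Terminology and preliminaries}\label{s:prelim}

We first check that generic extensions can be built one point at a time.

\begin{lemma}\label{l:generic}
Let $\widehat A$ extend a full-dimensional configuration $A$. Order its points in any way that puts those of $A$ first. The extension is generic if and only if each added point avoids the hyperplanes spanned by earlier points. In particular, a generic extension of a generic extension of $A$ is a generic extension of~$A$.
\end{lemma}
\begin{proof}
The condition is clearly necessary. Conversely, if the extension is not generic, then some added point takes part in an affine dependence, with nonzero coefficients, among at most $d+1$ points. The last of these points is an added point, and it lies in the affine hull of at most $d$ earlier ones. As $A$ is full-dimensional, this hull is contained in a hyperplane spanned by earlier points.
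\end{proof}

Until the end of Section~\ref{s:confine}, we fix $d\ge2$ and a labeled affine basis $B=(b_0,\dots,b_d)$ of $\R^d$, and all configurations are extensions of $B$. The \defn{barycentric coordinates} of a point $x$ are the reals $x_0,\dots,x_d$ such that
\[
x=\sum_{i=0}^d x_ib_i\qquad\text{and}\qquad\sum_{i=0}^d x_i=1.
\]
A \defn{copy} of a configuration $A$ is an extension of $B$ with the same labels and the same chirotope as $A$. Given a copy and a point $x$ of $A$, we write $x'$ for the point of the copy that has the label of~$x$.

Consider an expression in the coordinates of the points of $A$. We say that $A$ \defn{forces} its sign if this sign (in $\{-,0,+\}$) is the same in every copy of $A$ as it is in $A$. A copy of an extension of $A$ restricts to a copy of $A$, so a sign that is forced stays forced when points are added. The next lemma lists everything that we will read from a chirotope.

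\begin{lemma}\label{l:free}
Let $x$ and $y$ be points of a configuration $A$, and let $i,j,k\in\{0,\dots,d\}$ be distinct. Then $A$ forces the sign of
\begin{enumerate}[(a)]
\item $x_i$;
\item $x_i/x_j-y_i/y_j$, provided that $x_jy_j\ne0$;
\item $x_i+x_j+x_k$, provided that $x_l<0$ for all $l\notin\{i,j,k\}$ (a void condition if $d=2$).
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the determinant that defines the orientation of $B$. By multilinearity, replacing $b_i$ by $x$ multiplies it by $x_i$, which gives~(a). Replacing $b_i$ by $x$ and $b_j$ by $y$ multiplies it by $x_iy_j-x_jy_i$. Dividing by $x_jy_j$, whose sign is forced by~(a), gives~(b). Under the hypothesis of~(c), part~(a) shows that every copy satisfies $x'_i+x'_j+x'_k=1-\sum_{l\notin\{i,j,k\}}x'_l\ge1$.
\end{proof}

\section{Tools: Arithmetic with strict inequalities}\label{s:cost}

The \defn{cost} $c(t)$ of a real number $t$ is the least integer $m\ge0$ with the following property:
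\begin{quote}
for every configuration $A$, every point $x$ of $A$ and all indices $i\ne j$ such that $x_i-tx_j\ne0$, some generic extension of $A$ by at most $m$ points forces the sign of $x_i-tx_j$.
\end{quote}
We put $c(t)=\infty$ if there is no such $m$. Since $A$ is arbitrary in this definition, several signs can be forced one after the other. The costs then add up, and the resulting extension is generic by Lemma~\ref{l:generic}.

\begin{lemma}\label{l:rules}
For all reals $s\ne0$ and $t$,
\[
c(0)=0,\qquad c(1/s)=c(s),\qquad c(-1-t)\le c(t)+1,\qquad c(st)\le c(s)+c(t)+1.
\]
\end{lemma}
\begin{proof}
The first equality is Lemma~\ref{l:free}(a), and the second follows from $x_i-x_j/s=-(x_j-sx_i)/s$. We prove the two inequalities together, assuming as we may that the right-hand side is finite. Let $g$ be the map $z\mapsto-1-z$ or the map $z\mapsto sz$, so that our task is to bound $c(g(t))$.

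Take $A$, $x$, $i$ and $j$ as in the definition of $c(g(t))$. The signs of $x_i$ and $x_j$ are already forced, so there is nothing to do if $x_j=0$. Otherwise, it suffices to force the sign of the nonzero number $x_i/x_j-g(t)$. We assume that it is positive; if it is negative, reverse the inequalities in~\eqref{eq:chain} and~\eqref{eq:uv} below.

\medskip

As $d\ge2$, we can pick an index $k\notin\{i,j\}$. Let $U\subseteq\R^d$ be the open set of points $w$ such that $w_j\ne0$, $w_l<0$ for all $l\notin\{i,j,k\}$, and
\begin{equation}\label{eq:chain}
\frac{x_i}{x_j}\;>\;\frac{w_i}{w_j}\;>\;g\pth{\frac{w_k}{w_j}}\;>\;g(t).
\end{equation}
This set is nonempty. Indeed, $g$ maps $\R$ onto $\R$, so we can choose first $v$ and then $u\ne-1-v$ such that
\begin{equation}\label{eq:uv}
\frac{x_i}{x_j}\;>\;u\;>\;g(v)\;>\;g(t).
\end{equation}
The numbers
\[
(w_i,w_j,w_k)\eqdef\frac{d-1}{u+1+v}\,(u,1,v),\qquad w_l\eqdef-1\quad\text{for }l\notin\{i,j,k\}
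\]
sum to $(d-1)-(d-2)=1$, and they are the barycentric coordinates of a point of $U$. Finitely many hyperplanes cannot cover a nonempty open set, so we can extend $A$ generically by a point $w\in U$.

\medskip

It remains to make the three inequalities of~\eqref{eq:chain} hold in every copy. Recall that the sign of $w_j$ is forced.
\begin{itemize}
\item The first inequality holds in every copy by Lemma~\ref{l:free}(b).
\item If $g(z)=-1-z$, the two sides of the second inequality differ by $(w_i+w_j+w_k)/w_j$, whose sign is forced by Lemma~\ref{l:free}(c). If $g(z)=sz$, they differ by $(w_i-sw_k)/w_j\ne0$, whose sign we force with at most $c(s)$ more points.
\item The two sides of the third inequality differ by the slope of $g$ times $(w_k-tw_j)/w_j\ne0$, whose sign we force with at most $c(t)$ more points.
\end{itemize}
Every copy of the resulting generic extension satisfies $x'_i/x'_j>g(t)$. Counting $w$, we have added at most $c(t)+1$ points in the first case and at most $c(s)+c(t)+1$ in the second.
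\end{proof}

\begin{lemma}\label{l:rational}
Let $n\ge1$. If $a$ and $b\ne0$ are integers of absolute value less than $2^n$, then $c(a/b)\le20n+3$.
\end{lemma}
\begin{proof}
Lemma~\ref{l:rules} gives $c(-1)\le c(0)+1=1$, and so $c(-t)\le c(t)+2$ for every $t$. Writing $t+1=-(-1-t)$, we get $c(t+1)\le c(t)+3$. Hence $c(2)\le6$ and $c(2t)\le c(t)+7$. By binary expansion, each of $|a|$ and $|b|$ is obtained from $0$ in $n$ steps of the form $t\mapsto2t$ or $t\mapsto2t+1$, so it has cost at most $10n$. Therefore $|a|\cdot(1/|b|)$ has cost at most $20n+1$, and a change of sign adds at most~$2$.
\end{proof}

\section{A generic extension that confines one point}\label{s:confine}

We now trap the coordinate ratios of a point between nearby rationals.

\begin{lemma}\label{l:confine}
For every $x\in\R^d$ there is a constant $\tau(B,x)>0$ with the following property. If $0<\varepsilon\le\tau(B,x)$, then any configuration containing $x$ has a generic extension by at most $41d\log_2\frac1\varepsilon$ points, every copy of which satisfies $\|x'-x\|_2\le\varepsilon$.
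\end{lemma}
\begin{proof}
Choose $j$ with $|x_j|$ maximal. Then $x_j\ne0$, and the $d$ ratios $r_i\eqdef x_i/x_j$ with $i\ne j$ lie in $[-1,1]$. Let $n\ge1$ be an integer and put $a_i\eqdef\lfloor2^nr_i\rfloor$, so that
\[
\frac{a_i-1}{2^n}<\frac{x_i}{x_j}<\frac{a_i+1}{2^n}\qquad\text{for all }i\ne j.
\]
The integers $a_i\pm1$ and $2^n$ have absolute value less than $2^{n+1}$, and the sign of $x_j$ is forced. By Lemma~\ref{l:rational}, there is thus a generic extension by at most $2d(20n+23)$ points such that these $2d$ inequalities hold in each of its copies. In any such copy, the ratios $r'_i\eqdef x'_i/x'_j$ satisfy $|r'_i-r_i|<2^{1-n}$.

The ratios determine the point: we have $x=F(r)$ and $x'=F(r')$, where
\[
F(z)\eqdef\frac{b_j+\sum_{i\ne j}z_ib_i}{1+\sum_{i\ne j}z_i}.
\]
At $z=r$ the denominator equals $1/x_j\ne0$, so $F$ is Lipschitz on a neighborhood of $r$. Hence there are constants $K,n_0\ge1$, depending only on $B$ and $x$, such that $\|x'-x\|_2\le K2^{-n}$ whenever $n\ge n_0$. Take $n\eqdef\lceil\log_2(K/\varepsilon)\rceil$. If $\varepsilon$ is small enough in terms of $K$ and $n_0$, then $n\ge n_0$ and $2d(20n+23)\le41d\log_2\frac1\varepsilon$.
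\end{proof}

\section{Proof of Theorems~\ref{t:rigid} and~\ref{t:eps}}\label{s:proofs}

Let $P\in(\R^d)^X$ be full-dimensional, and choose the basis $B$ among its points. Suppose that an extension $\widehat Q$ of $Q\in(\R^d)^X$ has the same chirotope as an extension $\widehat P$ of $P$. The points of $Q$ with the labels of $B$ then form an affine basis with the same orientation as $B$. The affine transform $\varphi_Q$ that maps this basis to $B$ is therefore direct, and it does not depend on the extensions. It follows that
\begin{equation}\label{eq:copy}
\varphi_Q(\widehat Q)\text{ is a copy of }\widehat P,\text{ in which }p'_\alpha=\varphi_Q(q_\alpha)\text{ for all }\alpha\in X.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:rigid}]
If a direct affine transform maps $Q$ to $P$, then its inverse maps each extension of $P$ to an extension of $Q$ with the same chirotope. Conversely, assume that the chirotope of every generic extension of $P$ is realizable on top of $Q$, and let $\alpha\in X$. Applying~\eqref{eq:copy} to the extensions of $P$ that Lemma~\ref{l:confine} provides for $x=p_\alpha$, we get $\|p_\alpha-\varphi_Q(q_\alpha)\|_2\le\varepsilon$ for all sufficiently small $\varepsilon>0$. Thus $\varphi_Q(q_\alpha)=p_\alpha$ for every $\alpha\in X$.
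\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:eps}]
Put $C(P)\eqdef41\,d\,|X|$ and $\tau(P)\eqdef\min_{\alpha\in X}\tau(B,p_\alpha)$, and let $0<\varepsilon\le\tau(P)$. Starting from $P$, apply Lemma~\ref{l:confine} to each of the points $p_\alpha$ in turn. By Lemma~\ref{l:generic}, the result is a generic extension $\widehat P$ of $P$. It has at most $C(P)\log_2\frac1\varepsilon$ added points, and each of its copies satisfies $\|p_\alpha-p'_\alpha\|_2\le\varepsilon$ for all $\alpha\in X$. If $\chi_{\widehat P}$ is realizable on top of $Q$, then~\eqref{eq:copy} shows that $\varphi\eqdef\varphi_Q$ is as required.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{l:free} only uses the orientations of tuples that contain at least $d-1$ points of $B$. The conclusion of Theorem~\ref{t:eps} therefore holds as soon as the chirotope of some extension of $Q$ agrees with $\chi_{\widehat P}$ on these tuples.
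\end{remark}

\end{document}
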